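\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ab}{{\rm Ab}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\dg}{{\rm deg}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{Weil pairing and codimension two cycles\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
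The Weil pairing of a Jacobian extends to algebraically trivial cycles
on a smooth projective variety $X$. Over $\C$ its non-degeneracy is
Griffiths' conjectural form of Abel's theorem, which Murre proved in
codimension two by Hodge theory. We prove non-degeneracy in codimension
two in positive characteristic, for every $X$ and all cycles
parametrized by abelian varieties whose simple factors degenerate at
some place. For these families homological and numerical equivalence
coincide, and the Tate module of the corresponding part of Murre's
algebraic representative embeds in $H^3(X,\Q_\ell)$. We also show that
non-degeneracy for all $X$ and all codimensions is equivalent to the
standard conjecture on homological and numerical equivalence.
\end{abstract}

\section*{Introduction}

Let $C$ be a smooth projective curve over an algebraically closed field
$k$. Gorchinskiy \cite{G1} obtained the Poincar\'e biextension of the
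Jacobian $J(C)$ from tame symbols on ideles, and deduced the formula
$$
\phi_m(\alpha,\alpha')=\prod_{x\in C}(f,\alpha'_x)_x\,(\alpha_x,u'_x)_x^{-1}
$$
for the Weil pairing. Here $\alpha^m=fu$ and $(\alpha')^m=f'u'$, where
$f,f'$ are rational functions and $u,u'$ are unit ideles. Both the
biextension and the pairing have analogues for cycles of codimensions
$p$ and $q$ on a smooth projective variety $X$ of dimension $p+q-1$
(see \cite{Bl2} and \cite{G2}). On a curve the pairing is perfect. The
subject of this paper is whether it remains non-degenerate in higher
codimension.

Let $\ell$ be a prime invertible in $k$. A cycle
$\Gamma\in\CH^p(C\times X)$ defines a map
$$
\cl_\Gamma\colon V_\ell J(C)=H^1(C,\Q_\ell)\to H^{2p-1}(X,\Q_\ell).
$$
Together with a cycle $\Gamma'\in\CH^q(C'\times X)$, it also defines an
incidence homomorphism $[\Gamma',\Gamma]\colon J(C)\to J(C')$. The Weil
pairing of the two families is $e_{C'}([\Gamma',\Gamma]x,x')$, where
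$e_{C'}$ is the $\ell$-adic Weil pairing of $J(C')$. One asks whether
every $x$ with $\cl_\Gamma(x)\ne0$ pairs non-trivially with some $x'$
in some family $\Gamma'$.

Over $\C$ this is a form of Griffiths' question \cite{Gri}: do
incidence equivalence and Abel--Jacobi equivalence agree up to torsion
on algebraically trivial cycles? Murre \cite{Mu1} gave a positive
answer for $p=2$, using the Hodge--Riemann relations. The link with
biextensions is due to M\"uller-Stach \cite{MS}; see \cite{Pet} for a
recent survey. In positive characteristic already the case $p=2$ is
open. So is the related question whether Murre's algebraic
representative $\Ab^2(X)$ accounts for the torsion in the group of
algebraically trivial cycles. Earlier results impose conditions on $X$,
such as rational chain connectedness (see \cite{BW} and \cite{ACMV}).

Here $X$ is arbitrary, and the condition is placed on the parameter
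space. We call a simple abelian variety {\it degenerate} if it fails to
have potentially good reduction at some discrete valuation of a
finitely generated field of definition. A general abelian variety is
degenerate if all its simple factors are. For example, every elliptic
curve with transcendental $j$-invariant is degenerate.

\begin{thmA}
Suppose that ${\rm char}(k)>0$. Let $X$ be a smooth projective variety
over $k$, let $\Gamma\in\CH^2(C\times X)$, and let $B\subset J(C)$ be a
degenerate abelian subvariety. For every $x\in V_\ell B$ with
$\cl_\Gamma(x)\ne0$ there are a family $(C',\Gamma')$ of one-cycles on
$X$ and an element $x'\in V_\ell J(C')$ such that
$e_{C'}([\Gamma',\Gamma]x,x')\ne0$. The kernel of $\cl_\Gamma$ on
$V_\ell B$ is the rational Tate module of an abelian subvariety of $B$
that does not depend on $\ell$.
\end{thmA}

This falls short of the full analogue of Murre's theorem. Simple
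factors with potentially good reduction everywhere are not covered, so
nothing is obtained over the algebraic closure of a finite field. The
next result explains why we do not go beyond codimension two.

\begin{thmB}
Over any algebraically closed field, the Weil pairing is non-degenerate
for all smooth projective varieties in all codimensions if and only if
$\ell$-adic homological equivalence and numerical equivalence coincide
on all smooth projective varieties. It suffices to assume
non-degeneracy for rational varieties. In particular, Griffiths'
question has a positive answer in general if and only if the standard
conjectures hold over $\C$.
\end{thmB}

It is known that the standard conjectures give a positive answer to
Griffiths' question (see \cite{Pet}). The converse is elementary and
may be known to experts, though we have not seen it stated.

The idea behind Theorem A is that degeneration lowers the dimension by
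one. The toric part of $B$ turns a family of curves on a threefold into
a collection of divisors on the double surfaces of a semistable fiber,
where the Hodge index theorem applies. Tate's conjecture for
endomorphisms then carries the conclusion from the toric part to all of
$V_\ell B$.

Section \ref{sec-pairing} sets up the pairing, compares it with
incidence equivalence, and proves Theorem B. Section \ref{sec-index}
proves a vanishing criterion on a semistable threefold. In section
\ref{sec-main} we deduce Theorem A and its consequences.

\section{Weil pairing and incidence equivalence}\label{sec-pairing}

Varieties and curves are smooth and projective over an algebraically
closed field $k$, and curves may be disconnected. We write $H^i(X)$ for
$H^i(X,\Q_\ell)$ and omit Tate twists from the notation. Homological and
numerical equivalence are taken with rational coefficients.

Let $X$ be connected, and let $p+q=\dim X+1$. A {\it family} of
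codimension $p$ is a curve $C$ with a cycle $\Gamma\in\CH^p(C\times X)$.
It defines the map $\cl_\Gamma$ and a homomorphism $\Gamma_*$ from
$J(C)(k)$ to the group $A^p(X)\subset\CH^p(X)$ of algebraically trivial
classes. The images of all the $\Gamma_*$ cover $A^p(X)$.

For a family $(C',\Gamma')$ of codimension $q$, the correspondence
${}^t\Gamma'\circ\Gamma$ is a divisor class on $C\times C'$. We denote
by $[\Gamma',\Gamma]\colon J(C)\to J(C')$ the homomorphism it induces.
Since the Weil pairing of a Jacobian is the cup product up to sign, the
projection formula gives
$$
\cl_\Gamma(x)\cup\cl_{\Gamma'}(x')=\pm\,e_{C'}([\Gamma',\Gamma]x,x').\eqno{(*)}
$$
Let $I_\Gamma\subset J(C)$ be the largest abelian subvariety killed by
all the $[\Gamma',\Gamma]$. Families are closed under disjoint union.
Choosing $\Gamma'$ for which the kernel of $[\Gamma',\Gamma]$ has the
least dimension, we see that
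$$
V_\ell I_\Gamma=\{x\in V_\ell J(C)\mid[\Gamma',\Gamma]x=0
\mbox{ for all }\Gamma'\}.\eqno{(**)}
$$
By $(*)$ we have $\ker(\cl_\Gamma)\subset V_\ell I_\Gamma$. We say that
the Weil pairing on $X$ is {\it non-degenerate in codimension $p$} if
equality holds for all families of codimension $p$.

Let $B\subset J(C)$ be an abelian subvariety. Choose an idempotent in
$\End(J(C))\otimes\Q$ with image $B$. Represent it by a correspondence
$\pi_B\in\CH^1(C\times C)\otimes\Q$ that acts by zero on $H^0(C)$ and
$H^2(C)$; this is achieved by adding multiples of fibers.

\begin{lemma}\label{lemma-num}
\hspace{0cm}
\begin{itemize}
\item[(i)] If $\Gamma$ is numerically trivial, then $I_\Gamma=J(C)$.
\item[(ii)] If $B\subset I_\Gamma$, then $\Gamma\circ\pi_B$ is
numerically trivial.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), each divisor class ${}^t\Gamma'\circ\Gamma$ is numerically
trivial. A multiple of it is then algebraically trivial, so
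$[\Gamma',\Gamma]=0$.

For (ii), note that a cycle $\Gamma'$ on $C\times X$ of complementary
dimension is a family of codimension $q$. By the Lefschetz formula, its
intersection number with $\Gamma\circ\pi_B$ is, up to sign, the trace
of $[\Gamma',\Gamma]\circ\pi_B$ on $H^1(C)$. This endomorphism is zero.
\end{proof}

Recall that $z\in A^p(X)$ is {\it incidence equivalent to zero} if
${}^t\Gamma'_*(z)=0$ in $\Pic(T)$ for every variety $T$ and every
$\Gamma'\in\CH^q(T\times X)$.

\begin{prop}\label{prop-griffiths}
Let $k=\C$. The Weil pairing on $X$ is non-degenerate in codimension
$p$ if and only if every $z\in A^p(X)$ that is incidence equivalent to
zero has torsion Abel--Jacobi image.
\end{prop}
\begin{proof}
The composition of $\Gamma_*$ with the Abel--Jacobi map is a
homomorphism of complex tori, and it induces $\cl_\Gamma$ on rational
Tate modules. So non-degeneracy means that this homomorphism kills
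$I_\Gamma$ for every $\Gamma$.

Assume this, and let $z=\Gamma_*(D)$ be incidence equivalent to zero.
Then $D$ is killed by all the $[\Gamma',\Gamma]$, so a non-zero multiple
of $D$ lies in $I_\Gamma$. Hence the Abel--Jacobi image of $z$ is
torsion.

For the converse, we first check that $\Gamma_*(D)$ is incidence
equivalent to zero for all $D\in I_\Gamma$. Given $T$ and $\Gamma'$,
take a smooth complete intersection curve $C'\subset T$. The
homomorphism $\Pic^0(T)\to J(C')$ has finite kernel, and its
composition with $I_\Gamma\to\Pic^0(T)$ is zero. So the latter map is
zero, as required. By assumption, the image of $I_\Gamma$ in the
intermediate Jacobian is now a subtorus consisting of torsion points.
Therefore it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that the two equivalence relations coincide. By Lemma
\ref{lemma-num}(ii) with $B=I_\Gamma$, the cycle $\Gamma\circ\pi_B$ is
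homologically trivial. Thus $\cl_\Gamma$ kills $V_\ell I_\Gamma$.

Conversely, let $z\in\CH^p(X)$ be numerically trivial and let $E$ be an
elliptic curve. The cycle $\Gamma=\Delta_E\times z$ is a numerically
trivial family of codimension $p+1$ on $E\times X$, parametrized by
$E$. By Lemma \ref{lemma-num}(i) we have $I_\Gamma=E$. Since
$\cl_\Gamma(x)=x\otimes[z]$, non-degeneracy on $E\times X$ forces
$[z]=0$.

To reduce to rational varieties, embed $X$ in a projective space with
codimension at least two, and let $P$ be the blow-up along $X$. The
exceptional divisor gives a correspondence $u$ from $X$ to $P$ of
degree one that is injective on cohomology. We have
$I_\Gamma\subset I_{u\circ\Gamma}$, because
$[\Gamma',u\circ\Gamma]=[{}^tu\circ\Gamma',\Gamma]$. Hence
non-degeneracy on $P$ in codimension $p+1$ implies non-degeneracy on
$X$ in codimension $p$.

Finally, over $\C$ the coincidence of the two equivalence relations on
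all varieties is equivalent to the standard conjectures \cite{Kle}. So
the last assertion follows from Proposition \ref{prop-griffiths}.
\end{proof}

\section{Divisors on a semistable threefold}\label{sec-index}

Let $R$ be a complete discrete valuation ring with fraction field $L$.
Assume that its residue field is finitely generated over a finite field
of characteristic different from $\ell$. Let $\Xc$ be a projective
strictly semistable scheme over $R$ of relative dimension three. Denote
by $X$ its geometric generic fiber, and by $h$ the class of a relatively
ample line bundle.

Let $Y_1,\dots,Y_n$ be the components of the special fiber, taken over
the algebraic closure of the residue field. Put
$$
Y^{(m)}=\coprod_{i_0<\dots<i_m}Y_{i_0}\cap\dots\cap Y_{i_m}.
$$
Thus $Y^{(1)}$, $Y^{(2)}$, $Y^{(3)}$ consist of surfaces, curves, and
points. Let
$$
\rho\colon H^j(Y^{(m)})\to H^j(Y^{(m+1)}),\qquad
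\gamma\colon H^j(Y^{(m+1)})\to H^{j+2}(Y^{(m)})
$$
be the alternating sums of the restriction maps and of the Gysin maps.
A dot will denote the intersection number, summed over all components.
Then $\rho u\cdot v=u\cdot\gamma v$. Since the line bundle
$\Oc(\sum Y_i)$ is trivial, we have the triple point formula
$$
\rho\gamma+\gamma\rho=0\quad\mbox{on }H^0(Y^{(1)}).
$$

We use the following properties of the weight spectral sequence of
Rapoport and Zink (see \cite{RZ} and \cite[\S2]{Sai}).

\begin{itemize}
\item[(W1)] There is a Galois equivariant spectral sequence
$$
E_1^{r,s}=\bigoplus_{i\ge\max(0,-r)}H^{s-2i}(Y^{(r+2i)})(-i)
\Longrightarrow H^{r+s}(X),\qquad d_1=\rho+\gamma.
$$
By Deligne's theorem $E_1^{r,s}$ is pure of weight $s$, so the sequence
degenerates at $E_2$. The resulting filtration $W$ satisfies
${\rm Gr}^W_sH^{r+s}(X)=E_2^{r,s}$.

\item[(W2)] The monodromy operator $N$ sends $W_s$ to $W_{s-2}$. On the
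graded pieces it is induced by the map $E_1^{r,s}\to E_1^{r+2,s-2}$
that is the identity on common summands and zero on the others. The cup
product with $h$ is induced by the cup product with $h$ on the strata.

\item[(W3)] Poincar\'e duality between ${\rm Gr}^W_4H^3(X)$ and
${\rm Gr}^W_2H^3(X)$ is induced by a pairing between $E_1^{-1,4}$ and
$E_1^{1,2}$. On the summands $H^2(Y^{(1)})$ this pairing is a non-zero
multiple of the intersection form.

\item[(W4)] Let $\Xc'$ be another such scheme. A codimension three cycle
on the product of the generic fibers induces a morphism of weight
spectral sequences, compatible with its action on cohomology. On $E_1$
this morphism is given by algebraic correspondences between the strata.
This is due to T.~Saito \cite[Proposition 2.20]{Sai}.
\end{itemize}

In particular, ${\rm Gr}^W_4H^3(X)$ is the middle cohomology of the
complex
$$
H^0(Y^{(2)})\to H^2(Y^{(1)})\oplus H^0(Y^{(3)})\to
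H^4(Y^{(0)})\oplus H^2(Y^{(2)}),
$$
with maps $w\mapsto(\gamma w,\rho w)$ and
$(a,c)\mapsto(\gamma a,\rho a+\gamma c)$. We call a cocycle $(a,c)$
{\it algebraic} if $a\in\NS(Y^{(1)})\otimes\Q$ and
$c\in H^0(Y^{(3)},\Q)$.

\begin{lemma}\label{lemma-harmonic}
Let $(a,c)$ be an algebraic cocycle such that
$ha\in\gamma H^2(Y^{(2)})$ and $c\in\rho H^0(Y^{(2)})$. Then it is
cohomologous to an algebraic cocycle $(a_0,0)$ with $ha_0=0$ on every
component of $Y^{(1)}$.
\end{lemma}
\begin{proof}
Write $a=a_0+\lambda h$, where $\lambda\in H^0(Y^{(1)},\Q)$ and
$ha_0=0$. The form $\lambda h\cdot\lambda h+c\cdot c$ is positive
definite on the space of rational pairs $(\lambda,c)$. Adding the
coboundary of a rational $w$ preserves the hypotheses, and it changes
$(\lambda,c)$ by a linear function of $w$. By orthogonal projection we
may therefore assume that
$$
\lambda h\cdot\gamma w+c\cdot\rho w=0\quad
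\mbox{for all }w\in H^0(Y^{(2)},\Q).
$$
This means that $h\rho\lambda+\gamma c=0$. The two cocycle conditions
now become
$$
\rho a_0=0,\qquad\gamma a_0=-h\gamma\lambda.
$$
We claim that $\lambda=0$ and $c=0$.

Intersect both sides of the second condition with the divisor class
$\gamma\lambda$ on $Y^{(0)}$. Adjointness and the triple point formula
give
$$
\gamma\lambda\cdot\gamma a_0=\rho\gamma\lambda\cdot a_0
=-\gamma\rho\lambda\cdot a_0=-\rho\lambda\cdot\rho a_0=0,
$$
$$
\gamma\lambda\cdot h\gamma\lambda=\rho\gamma\lambda\cdot\lambda h
=-\gamma\rho\lambda\cdot\lambda h=-\rho\lambda\cdot h\rho\lambda.
$$
So $\rho\lambda\cdot h\rho\lambda=0$. Since $h$ has positive degree on
each component of $Y^{(2)}$, we get $\rho\lambda=0$, and then
$\gamma c=0$.

By hypothesis $ha=\gamma u$ and $c=\rho v$ for some $u$ and $v$. Hence
$$
\lambda h\cdot\lambda h=\lambda\cdot ha=\rho\lambda\cdot u=0,\qquad
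c\cdot c=\gamma c\cdot v=0,
$$
which proves the claim.
\end{proof}

\begin{prop}\label{prop-index}
Let $\xi\in W_4H^3(X)$ be a class whose image in ${\rm Gr}^W_4H^3(X)$
is represented by an algebraic cocycle. If
$$
h\cup\xi=0,\qquad N^2\xi=0,\qquad\xi\cup N\xi=0,
$$
then $\xi\in W_3H^3(X)$.
\end{prop}
\begin{proof}
Let $(a,c)$ be the cocycle. By (W2), the first condition shows that
$ha\in E_1^{-1,6}=H^4(Y^{(1)})$ comes from $E_1^{-2,6}=H^2(Y^{(2)})$.
The second shows that $c\in E_1^{3,0}=H^0(Y^{(3)})$ comes from
$E_1^{2,0}=H^0(Y^{(2)})$. By Lemma \ref{lemma-harmonic} we may replace
$(a,c)$ by $(a_0,0)$ with $ha_0=0$.

By (W2) and (W3), the third condition gives $a_0\cdot a_0=0$. The Hodge
index theorem on the components of $Y^{(1)}$ shows that $a_0=0$ in
$\NS(Y^{(1)})\otimes\Q$. So the image of $\xi$ in ${\rm Gr}^W_4H^3(X)$
is zero.
\end{proof}

\begin{rmk}
Lemma \ref{lemma-harmonic} is an explicit case of the harmonic theory
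of Hodge--Lefschetz modules (see \cite{GN}). This theory was applied to
cycles on degenerate fibers by Bloch, Gillet, and Soul\'e \cite{BGS},
and to threefolds by Ito \cite{Ito}. The analogue of Proposition
\ref{prop-index} for curves is the positivity of the monodromy pairing
that Grothendieck \cite{SGA} attached to the Poincar\'e biextension.
\end{rmk}

\section{Degenerate families of codimension two}\label{sec-main}

From now on ${\rm char}(k)>0$. All valuations are discrete with finitely
generated residue field. Such a valuation extends to any finitely
generated extension of the field. A simple abelian variety over $k$ is
{\it degenerate} if it has a model over a finitely generated subfield
$K\subset k$ that does not have potentially good reduction at some
valuation of $K$. This depends only on the isogeny class, and $K$ may be
enlarged at will.

Every abelian variety $A$ has a largest degenerate abelian subvariety
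$A^\dg$, namely the sum of its degenerate simple subvarieties. A
homomorphism $A\to A'$ sends $A^\dg$ into $(A')^\dg$, and onto it if the
homomorphism is surjective.

\begin{theor}\label{thm-main}
Let $(C,\Gamma)$ be a family of codimension two on $X$, and let
$B\subset I_\Gamma$ be a degenerate abelian subvariety. Then
$\cl_\Gamma(V_\ell B)=0$.
\end{theor}
\begin{proof}
We may assume that $B$ is simple. Let $Z$ be an integral cycle that is a
non-zero multiple of $\Gamma\circ\pi_B$. It is numerically trivial by
Lemma \ref{lemma-num}(ii), and we have to show that $\cl_Z(V_\ell B)=0$.

Numerical triviality is preserved by pull-back. By spreading out and
specializing test cycles, one sees that it is also insensitive to
extensions of the algebraically closed ground field. If $\dim X>3$, we
replace $X$ by a smooth three-dimensional linear section; restriction is
injective on $H^3$ by the weak Lefschetz theorem. If $\dim X<3$, we
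multiply $X$ by a projective space. So we assume that $\dim X=3$.

\smallskip
{\it Step 1: semistable models.} Choose a finitely generated field $K$
over which $X$, $C$, $Z$, $B$, and all endomorphisms of $B$ are defined,
and which has a valuation $v$ where $B$ does not have potentially good
reduction. We apply the semistable reduction theorem for curves, and
then de Jong's theorem \cite[Theorem 6.5]{dJ}. This gives a finite
extension $L$ of the completion $K_v$ and an alteration $X_1\to X_L$,
with $X_1$ geometrically irreducible, such that $X_1$ and $C_L$ have
projective strictly semistable models. The pull-back $Z_1$ of $Z$ is
numerically trivial, and the map $H^3(X)\to H^3(X_1)$ is injective. Let
$h$ be a relatively ample class on the model of $X_1$.

\smallskip
{\it Step 2: the image of $\cl_{Z_1}$ is isotropic and primitive.} By
Lemma \ref{lemma-num}(i) and $(*)$, this image is orthogonal to the
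image of $\cl_{\Gamma'}$ for every family $\Gamma'$ of codimension two
on $X_1$ over $\bar L$. Taking $\Gamma'=Z_1$, we find that it is
isotropic.

Next, choose a curve $C'$ mapping to the Picard variety of $X_1$ so that
$J(C')$ maps onto it. The pull-back of the Poincar\'e bundle is a family
$P$ of divisors, and $\cl_P\colon H^1(C')\to H^1(X_1)$ is surjective.
Taking $\Gamma'=hP$, we see that the image of $\cl_{Z_1}$ is orthogonal
to $h\cup H^1(X_1)$. By Poincar\'e duality it is killed by $h$.

\smallskip
{\it Step 3: $\cl_Z$ kills the image of monodromy.} Put
$T=C_L\times\Pb^2$, with the product model. Then $H^3(T)=H^1(C)$, and
$\cl_{Z_1}$ is the map $H^3(T)\to H^3(X_1)$ induced by the codimension
three cycle $Z_1\times(\mbox{line})$. The special fiber of the model of
$T$ has no triple intersections. Hence on $H^3(T)$ we have $W_1=0$,
$W_4=H^3(T)$, and $N^2=0$.

The space ${\rm Gr}^W_4H^3(T)$ is the first homology of the dual graph
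of the special fiber of $C$. It is spanned by algebraic cocycles, namely
rational combinations of lines in the planes lying over the nodes. Let
$x\in H^3(T)$ lift such a cocycle, and put $\xi=\cl_{Z_1}(x)$. By (W4),
$\xi$ lies in $W_4H^3(X_1)$ and its image in ${\rm Gr}^W_4$ is
represented by an algebraic cocycle. Since $\cl_{Z_1}$ commutes with
$N$, we have $N^2\xi=0$, and $N\xi$ lies in the image of $\cl_{Z_1}$. By
Step 2 we get $h\cup\xi=0$ and $\xi\cup N\xi=0$. Proposition
\ref{prop-index} now gives $\xi\in W_3H^3(X_1)$.

These elements $x$ and $W_3H^3(T)$ span $H^3(T)$. So the whole image of
$\cl_{Z_1}$ lies in $W_3H^3(X_1)$, and therefore
$$
\cl_{Z_1}(NH^3(T))\subset W_1H^3(X_1).
$$
The Galois module $NH^3(T)\subset W_2H^3(T)$ is pure of weight two,
while the graded pieces of $W_1H^3(X_1)$ have weights zero and one.
Hence $\cl_{Z_1}\circ N=0$, and so $\cl_Z\circ N=0$.

\smallskip
{\it Step 4: from the toric part to $V_\ell B$.} Put
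$D=\End(B)\otimes\Q$. This is a division algebra, since $B$ is simple.
Let $U\subset V_\ell B$ be the span of the conjugates of $NV_\ell B$
under the absolute Galois group of $K$. The kernel of $\cl_Z$ is Galois
stable, so $\cl_Z(U)=0$ by Step 3. It remains to show that $U=V_\ell B$.

By the theorem of Tate, Zarhin, and Mori (see \cite[Chapter XII]{MB}),
the Galois module $V_\ell B$ is semisimple, and its endomorphism algebra
is $D\otimes\Q_\ell$. The subspace $U$ is stable under both the Galois
group and $D$. Hence $U=\varepsilon V_\ell B$ for a central idempotent
$\varepsilon\in D\otimes\Q_\ell$.

Let $S$ be the maximal torus in the reduction of $B_L$. It is non-zero
by the choice of $v$, and $NV_\ell B=V_\ell S$ by
\cite[Expos\'e IX]{SGA}. The rational cocharacter group of $S$ is a
non-zero vector space over $D$. So $V_\ell S$ is a free module of
positive rank over $D\otimes\Q_\ell$. It is killed by $1-\varepsilon$,
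whence $\varepsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $B_0$ be the reduced identity component of $B\cap I_\Gamma$. It is
degenerate and does not depend on $\ell$, and
$V_\ell B_0=V_\ell B\cap V_\ell I_\Gamma$. The kernel of $\cl_\Gamma$ on
$V_\ell B$ is contained in $V_\ell B_0$ by $(*)$, and it contains
$V_\ell B_0$ by Theorem \ref{thm-main}. So if $x\in V_\ell B$ and
$\cl_\Gamma(x)\ne0$, then $x\notin V_\ell I_\Gamma$. By $(**)$ we have
$[\Gamma',\Gamma]x\ne0$ for some $\Gamma'$, and the required $x'$ exists
because $e_{C'}$ is perfect.
\end{proof}

Let $H^3(X)^\dg\subset H^3(X)$ be the sum of the spaces
$\cl_\Gamma(V_\ell J(C)^\dg)$ over all families of codimension two.

\begin{corol}
If $\dim X=3$, then the cup product is non-degenerate on $H^3(X)^\dg$.
\end{corol}
\begin{proof}
In Theorem A the element $[\Gamma',\Gamma]x$ lies in $V_\ell J(C')^\dg$.
A polarization restricts to a polarization, so $e_{C'}$ is
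non-degenerate on this subspace. Hence $x'$ can be chosen in it, and we
apply $(*)$.
\end{proof}

\begin{corol}
Let $B$ be a degenerate abelian variety, let $Z\in\CH^2(B\times X)$, and
let $\zeta\in H^1(B)\otimes H^3(X)$ be the K\"unneth component of its
class. The vanishing of $\zeta$ does not depend on $\ell$. If $Z$ is
numerically trivial, then $\zeta=0$.
\end{corol}
\begin{proof}
Choose a curve $C\to B$ such that $J(C)\to B$ is surjective, and let
$\Gamma$ be the pull-back of $Z$. Up to sign, $\cl_\Gamma$ is the
composition of $V_\ell J(C)\to V_\ell B$ with
$\zeta\colon V_\ell B\to H^3(X)$. Since $J(C)^\dg$ maps onto $B$, we
have $\zeta=0$ if and only if $\cl_\Gamma$ kills $V_\ell J(C)^\dg$. By
$(*)$ and Theorem \ref{thm-main}, this holds if and only if
$J(C)^\dg\subset I_\Gamma$. The last condition does not involve $\ell$,
and it holds for numerically trivial $Z$ by Lemma \ref{lemma-num}(i).
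\end{proof}

Recall that a homomorphism from $A^2(X)$ to the group of points of an
abelian variety is {\it regular} if it induces a morphism on the base of
every algebraic family of cycles. There is a universal one,
$\varphi\colon A^2(X)\to\Ab^2(X)(k)$, and it is surjective (see
\cite{Mu2} and \cite{Kah}). We also use Bloch's map
$\beta\colon V_\ell A^2(X)\to H^3(X)$. It satisfies
$\beta\circ\Gamma_*=\pm\cl_\Gamma$ by \cite{Bl1}, and it is injective by
the Merkurjev--Suslin theorem (see \cite{Mu2}).

\begin{corol}
Let $\Lambda\subset V_\ell A^2(X)$ be the sum of the spaces
$\Gamma_*(V_\ell J(C)^\dg)$. Then $\varphi$ and $\beta$ induce
isomorphisms
$$
V_\ell(\Ab^2(X)^\dg)\stackrel{\sim}\longleftarrow\Lambda
\stackrel{\sim}\longrightarrow H^3(X)^\dg.
$$
In particular, the dimension of $H^3(X)^\dg$ does not depend on $\ell$.
\end{corol}
\begin{proof}
The statement about $\beta$ follows from its two properties above. Since
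$\varphi$ is surjective, there is a family for which
$\varphi\circ\Gamma_*\colon J(C)\to\Ab^2(X)$ is surjective. So $\Lambda$
maps onto $V_\ell(\Ab^2(X)^\dg)$.

Any element of $\Lambda$ can be written as $\Gamma_*(x)$ with
$x\in V_\ell J(C)^\dg$, for a single family. Suppose that it is killed
by $\varphi$. Each homomorphism
${}^t\Gamma'_*\colon A^2(X)\to J(C')(k)$ is regular, so it factors
through $\varphi$. Hence $[\Gamma',\Gamma]x=0$ for all $\Gamma'$.
Theorem A gives $\cl_\Gamma(x)=0$, and then $\Gamma_*(x)=0$ because
$\beta$ is injective.
\end{proof}

\begin{rmk}
If $k$ is not algebraic over a finite field, the elliptic curve $E$ in
the proof of Theorem B can be chosen to be degenerate. So the analogue
of Theorem \ref{thm-main} in codimension $p+1$ would imply that
homological and numerical equivalence coincide in codimension $p$ on all
varieties over $k$. In positive characteristic this is open for every
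$p\ge2$.
\end{rmk}

\end{document}
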